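\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sV}{\mathsf V}
\newcommand{\sR}{\mathsf R}
\newcommand{\sK}{\mathsf K}
\newcommand{\GL}{\mathrm{GL}}
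\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\ari}{\mathrm{ari}}
\newcommand{\preari}{\mathrm{preari}}
\newcommand{\varia}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title[Dihedral Lie algebras over the modular tower]{Period polynomial relations and dihedral\\ bigraded Lie algebras over the modular tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B55 (Primary), 11M32, 11F75, 16S37 (Secondary)}
\keywords{Dihedral Lie algebra, mould theory, Broadhurst-Kreimer conjecture, Koszul algebra}

\begin{document}
\begin{abstract}
We study the Lie algebra generated by the depth one elements of Goncharov's dihedral Lie algebra for the group $(\Z/N)^2$.
In the limit over $N$, we prove that its relations in all weights and depths follow from the quadratic period polynomial relations, and that it is Koszul with no homology above degree two.
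This establishes, over the tower of modular curves, the structure which the conjectures of Broadhurst-Kreimer and Brown predict at level one.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Goncharov \cite{G01} attached to a finite abelian group $\Gamma$ a Lie algebra, bigraded by weight and depth, which is cut out by the linearized double shuffle equations and the distribution relations.
Furusho and Komiyama \cite{FK} realized this dihedral Lie algebra by moulds with the $\ari$-bracket, and embedded its part of depth $>1$ in their Kashiwara-Vergne Lie algebra $\mathfrak{lkrv}(\Gamma)_{\bullet\bullet}$.
The main source of elements in both algebras is the set of brackets of depth one moulds. A basic problem is to find all relations among these brackets.

For trivial $\Gamma$ the depth one moulds are $\bar\sigma_{2n+1}=u^{2n}$, $n\geqslant1$.
Their quadratic relations, beginning with the relation $\ari(\bar\sigma_3,\bar\sigma_9)=3\,\ari(\bar\sigma_5,\bar\sigma_7)$ of Ihara and Takao, are given by period polynomials of cusp forms (\cite{G01,Sch}).
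The Broadhurst-Kreimer conjecture \cite{BK}, in the homological form due to Brown \cite{Br} (cf.\ \cite{EL}), predicts that they imply all the others and that the resulting Lie algebra has no homology above degree two.
Goncharov treated depth $\leqslant3$.
The results of Deligne \cite{De} and Hirose \cite{Hi} hold in all depths, but concern special cyclic groups for which there are no relations at all.
We know of no earlier case in which the relations given by cusp forms are present and are proved to be complete in all depths.

In this paper we prove both predictions for the tower of groups
$\Gamma_N=(\frac1N\Z/\Z)^2$,
that is, for the torsion points of an elliptic curve.
Let $\sV_N$ be the space of depth one moulds over $\Gamma_N$ with distribution relations, $\e_N$ the Lie algebra which it generates, and $\sR_N\subset\Lambda^2\sV_N$ the space of period polynomial relations (Definition \ref{def:e}).
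Limits over $N$ are taken in each bidegree. We obtain the following.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
In Theorem \ref{thm:presentation}, we prove that the period polynomial relations are complete:
$$\varprojlim_N\ \Lie(\sV_N)/(\sR_N)\ \simeq\ \varprojlim_N\ \e_N .$$
\item
In Theorem \ref{thm:homology}, we determine the whole homology:
$$\varprojlim_N H_1(\e_N)=\varprojlim_N\sV_N,\quad
\varprojlim_N H_2(\e_N)=\varprojlim_N\sR_N,\quad
\varprojlim_N H_i(\e_N)=0\quad(i\geqslant3).$$
\item
In Corollary \ref{cor:level one}, we characterize the conjectural ideal of relations at level one.
A Lie relation among the $\bar\sigma_{2n+1}$ follows from the Ihara-Takao relations if and only if it lifts to every level $N$.
\item
These results rest on a vanishing theorem (Corollary \ref{cor:vanishing}). For a module $\cB(\Q^r)$ of logarithmic forms with adelic and polynomial coefficients, we show that
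$$H_\bullet(\GL_r(\Q),\cB(\Q^r))=0\qquad(r\geqslant3).$$
\end{enumerate}

Statements (i), (ii) and (iv) are proved for moulds whose variables are vectors of any fixed length $\nu$.
The setting of \cite{FK} is $\nu=1$.
The case $\nu=2$ is a depth-graded counterpart, over the tower, of the question on relations among Eisenstein derivations raised in \cite{Po,HM}.
Passing to the limit is essential to our method. We do not prove the conjecture at a fixed level, and we do not decide whether the embedding of \cite{FK} is onto.

The proof draws on several earlier ideas.
The link between depth $r$ and $\GL_r$ is Goncharov's, who treated torsion points of elliptic curves in depth two in \cite{G08}.
The Koszul property of Steinberg modules (\cite{MNP,MPW}) and its relation to polylogarithms (\cite{CRR}, see also \cite{KRS}) are the model for \S\ref{subsec:forms}.
That distribution relations control Hecke eigenvalues is familiar in rank two from the work on Sharifi's conjecture (cf.\ \cite{SV}).
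Franke's theorem is applied to $S$-arithmetic groups in \cite{BFG}, and the resolution in \S\ref{subsec:resolution} is in the spirit of weighted cohomology (\cite{GHM,Fr}).

In Appendix \ref{sec:appendix}, we lift the Ihara-Takao relations to the tower.

\section{Preparation on moulds and symbols}

We define the Lie algebras $\e_N$ in \S\ref{subsec:moulds} and express iterated brackets by words in linear forms in \S\ref{subsec:symbols}.
In \S\ref{subsec:forms}, we place these words in an exact sequence of $\GL_d(\Q)$-modules.

\subsection{Moulds and distribution relations}\label{subsec:moulds}

Fix $\nu\geqslant1$ and write $\Gamma$ additively.
A mould of depth $d$ is a family of polynomials $A\varia{u_1,\dots,u_d}{\sigma_1,\dots,\sigma_d}$ over $\Q$, where $\sigma_i\in\Gamma$ and each $u_i$ is a $\nu$-tuple of variables.
Its weight is $d$ plus its degree.
The bracket $\ari$ is the commutator of the right pre-Lie product $\preari$ of \cite[Appendix A]{FK}.
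The proof of the pre-Lie identity given there uses only the addition of the $u_i$, so it holds for every $\nu$.
For $A$ of depth $d-1$ and $\phi$ of depth one, we have
\begin{equation}\label{eq:preari}
\preari(A,\phi)\varia{u_1,\dots,u_d}{\sigma_1,\dots,\sigma_d}
=\sum_{i=1}^dA_i^+\,\phi\varia{u_i}{\sigma_i-\sigma_{i+1}}
-\sum_{i=2}^dA_i^-\,\phi\varia{u_i}{\sigma_i-\sigma_{i-1}} .
\end{equation}
Here $\sigma_{d+1}=0$, and $A_i^\pm$ is the value of $A$ after deleting the $i$-th column and adding $u_i$ to $u_{i\pm1}$. Nothing is added for $A_d^+$.

\begin{defn}\label{def:e}
Let $\sV_N$ be the space of depth one moulds $\phi$ over $\Gamma_N$ such that
\begin{equation}\label{eq:distribution}
\phi\varia{-u}{-\sigma}=\phi\varia{u}{\sigma},\qquad
\phi\varia{0}{0}=0,\qquad
\phi\varia{u}{\sigma}=\sum_{M\tau=\sigma}\phi\varia{Mu}{\tau}.
\end{equation}
The last equation is imposed for $M\mid N$ and $\sigma\in\Gamma_{N/M}$, and its constant term is disregarded when $\sigma=0$.
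Let $\e_N$ be the Lie algebra generated by $\sV_N$ under $\ari$.
Let $\sK_N$ be the kernel of the map from the free Lie algebra $\Lie(\sV_N)$ to $\e_N$, and let $\sR_N$ be the depth two part of $\sK_N$.
\end{defn}

By \eqref{eq:preari}, $\sR_N$ consists of the antisymmetric $\Phi\in\sV_N^{\otimes2}$ which satisfy the period polynomial equation
\begin{equation}\label{eq:period}
\Phi\varia{u_1,&u_2}{\sigma_1,&\sigma_2}
+\Phi\varia{u_1+u_2,&u_1}{\sigma_2,&\sigma_1-\sigma_2}
-\Phi\varia{u_1+u_2,&u_2}{\sigma_1,&\sigma_2-\sigma_1}=0.
\end{equation}
For $\nu=1$, the part of $\e_N$ of depth $>1$ lies in the Lie algebra $\mathbb D(\Gamma_N)_{\bullet\bullet}$ of \cite[\S3]{FK}, and hence in $\mathfrak{lkrv}(\Gamma_N)_{\bullet\bullet}$.

Restriction of moulds to a subgroup respects $\preari$, so all these spaces form inverse systems under divisibility of $N$.
They are finite-dimensional in each bidegree. Limits and duals are taken in each bidegree, and the limits are therefore exact.

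By the pre-Lie identity, the map
$$\rho_N(\phi_1\otimes\cdots\otimes\phi_d)=\preari(\cdots\preari(\phi_1,\phi_2)\cdots,\phi_d)$$
on $\sV_N^{\otimes d}$ factors through the enveloping algebra $U(\e_N)$.

\subsection{Symbols}\label{subsec:symbols}

Let $\A_f$ be the ring of finite adeles, and let $\cS(Z)$ denote the locally constant functions with compact support on a space $Z$.
For a finite-dimensional $\Q$-vector space $V$, we put
$$V_\A=V\otimes\A_f^2,\qquad \Pol(V)=\Q[V^\nu],\qquad \cF(V)=\cS(V_\A)\otimes\Pol(V).$$
The group $\GL(V)$ acts on $\cF(V)$, and $\cF(V\oplus V')=\cF(V)\otimes\cF(V')$.
Put
$$\cC=\bigl(\cS(\A_f^2\smallsetminus0)\otimes\Pol(\Q)\bigr)_{\Q^\times}$$
and let $\lambda$ be the projection onto these coinvariants.
We regard $\sigma\in(\Q/\Z)^2$ as a coset of $\widehat\Z^2$ in $\A_f^2$, with characteristic function $1_\sigma$. Polynomial variables are denoted by $\xi$.

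\begin{lem}\label{lem:lambda}
The map $\lambda$ extends to $\cF(\Q)$ in such a way that $\lambda(1_0)=0$ and
\begin{equation}\label{eq:anomaly}
\lambda(t\cdot f)=\lambda(f)+f(0,0)\,\log t\qquad(t\in\Q^\times),
\end{equation}
where $\log t\in\cC$ is independent of $f$ and $\log(-1)=0$.
There is an isomorphism $\varinjlim_N\sV_N^\vee\simeq\cC$ which matches the coefficients of $\phi\varia{u}{\sigma}$ with those of $\lambda(1_\sigma e^{u\cdot\xi})$.
\end{lem}

\begin{proof}
In positive polynomial degree, $\Q^\times$ acts on $\Pol(\Q)$ by nontrivial characters and so has no homology.
Removing the origin thus does not change the coinvariants, and this extends $\lambda$.
In degree zero, put $\lambda(f)=\lambda(f-f(0)1_0)$ and $\log t=\lambda(t\cdot1_0-1_0)$.

The space $\cS(\A_f^2)$ is presented by the cosets of the lattices $t\widehat\Z^2$, $t\in\Q_{>0}$, and the relations of subdivision.
The same holds for $\cS(\A_f^2\smallsetminus0)$ with the cosets avoiding $0$.
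In the coinvariants we may take $t=1$, and the remaining relations are dual to \eqref{eq:distribution}.
\end{proof}

A basis $\ell_1,\dots,\ell_d$ of $V^*$ identifies $\cF(V)$ with $\cF(\Q)^{\otimes d}$.
For the word $[\ell_1|\cdots|\ell_d]$ and $f\in\cF(V)$, let $\langle[\ell_1|\cdots|\ell_d],f\rangle\in\cC^{\otimes d}$ be the image of $f$ under $\lambda^{\otimes d}$.
It does not depend on the signs of the $\ell_i$.
If no $\ell_i(v)\in\A_f^2$ vanishes on the support of $f$, it depends only on the lines $\Q\ell_i$.

For linearly independent forms $x_1,\dots,x_d$, define a combination of words by
$$S(x_1,\dots,x_d)=\sum_{i=1}^dS(x_1,\dots,\widehat{x_i},\dots,x_d)\otimes\bigl([x_i-x_{i+1}]-[x_i-x_{i-1}]\bigr).$$
Here $S()=1$ and $x_{d+1}=0$, and the letter $[x_1-x_0]$ is omitted.

\begin{lem}\label{lem:rho}
Let $x_1,\dots,x_d$ be the coordinates of $\Q^d$.
As elements of $\cC^{\otimes d}$, the coefficients of $\rho_N(-)\varia{u_1,\dots,u_d}{\sigma_1,\dots,\sigma_d}$ are those of
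$\bigl\langle S(x_1,\dots,x_d),\ \prod_i1_{\sigma_i}e^{u_i\cdot\xi_i}\bigr\rangle$.
\end{lem}

\begin{proof}
Replace the coordinate $x_i$ by $x_i-x_{i\pm1}$.
The function keeps its shape, with $\sigma_i$ replaced by $\sigma_i-\sigma_{i\pm1}$ and $u_{i\pm1}$ by $u_i+u_{i\pm1}$.
Hence the recursion for $S$ is \eqref{eq:preari}.
\end{proof}

\subsection{Logarithmic forms}\label{subsec:forms}

Let $\dim V=d$. In this subsection, letters are points of $\mathbb P(V^*)$.
For $v\in V_\A$, call a letter $\ell$ {\it allowed} at $v$ if $\ell(v)\neq0$.
This is an open condition on $v$, and the letters which are not allowed form a linear subspace.

Let $O_v$ be the $\Q$-algebra of differential forms generated by $d\log\ell$ for allowed $\ell$.
It is a direct limit of Orlik-Solomon algebras.
It has the Brieskorn decomposition $O_v=\bigoplus_{U\subset V^*}O_v^U$, where $O_v^U$ is spanned by the wedge products over allowed bases of $U$ (cf.\ \cite{OT}).
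Put
$$B_k(v)=\bigoplus_{V^*=U_1\oplus\cdots\oplus U_k,\ U_i\neq0}O_v^{U_1}\otimes\cdots\otimes O_v^{U_k},$$
with the bar differential $B_k(v)\to B_{k-1}(v)$.
The space $B_d(v)$ is spanned by the words which are allowed bases.
A combination of words is {\it integrable} if, for each $i$, it is killed by taking the wedge product in positions $i$ and $i+1$.

Shuffle products preserve integrability, and $S(x_1,\dots,x_d)$ is integrable.
For the latter it suffices, by recursion, to consider the last two letters.
Deleting two non-adjacent $x_i$ in both orders gives a symmetric tensor.
Deleting two adjacent ones gives a symmetric tensor plus the Arnold relations of the two consecutive triples containing them.

\begin{prop}\label{prop:arrangement}
Let $v\neq0$.
\begin{enumerate}
\item The complex $B_d(v)\to\cdots\to B_1(v)\to0$ is exact.
\item The integrable elements of $B_d(v)$ are spanned by shuffle products of elements $S(x_1,\dots,x_k)$ in which all $x_i$ and $x_i-x_j$ are allowed.
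\item The poset of subspaces $0\neq W\subsetneq V$ with $v\notin W_\A$ has reduced homology only in degree $d-2$, where it is canonically $O_v^{V^*}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ be a finite set of allowed letters.
A line through two of them has at most one point which is not allowed.
Choose a hyperplane $U'\subset V^*$ avoiding $\Sigma$ and these finitely many points.
Then every line through two points of $\Sigma$ meets $\mathbb P(U')$ in an allowed letter.

(1) Adjoin these intersection points to $\Sigma$ and repeat the construction inside $U'$.
The result is a finite supersolvable arrangement of allowed letters containing $\Sigma$.
Its Orlik-Solomon algebra is Koszul by \cite{SY}, so $O_v$ is Koszul.
Our complex is the summand of the bar complex of $O_v$, in internal degree $d$, on which the $U_i$ span $V^*$.

(2) We use induction on $d$.
Let $y$ be integrable, and choose $U'$ for the set $\Sigma$ of its letters.
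We prove the claim for every integrable $y$ whose letters outside $U'$ belong to $\Sigma$, by a second induction on the largest number $k$ of outside letters in a word of $y$.
If $y\neq0$ then $k\geqslant1$.

Fix all the letters except those in positions $i$ and $i+1$, with $k-1$ of the fixed letters outside $U'$.
The corresponding integrability relation involves only pairs with at most one outside letter.
Take its residue along $\ell\in\Sigma$.
The forms $d\log\ell'$, $\ell'\in\mathbb P(U')$, remain linearly independent on $\ker\ell$, so $[\ell|\ell']$ and $[\ell'|\ell]$ have the same coefficient.

It follows that the part of $y$ with $k$ outside letters is a sum of shuffle products of words $x=[x_1|\cdots|x_k]$ in $\Sigma$ with combinations $y_x$ of words in $U'$.
Each $y_x$ is the coefficient of the suffix $x$ in $y$, so it is integrable.
After separating its words according to their span, the induction on $d$ applies to it.
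Scale the $x_i$ so that they agree modulo $U'$. Then the $x_i-x_j$ are allowed, and $S(x_1,\dots,x_k)$ is $x$ plus words with fewer outside letters.
Subtracting from $y$ the shuffle products of $y_x$ with $S(x_1,\dots,x_k)$ therefore lowers $k$.

(3) This poset is the proper part of the intersection lattice of the allowed hyperplanes.
The claim is the direct limit of the theorems of Folkman and Orlik-Solomon for finite arrangements (\cite[\S4.5]{OT}).
\end{proof}

\begin{defn}
Let $\cB_k(V)$ be the space of locally constant, compactly supported functions $v\mapsto f(v)\in B_k(v)$ on $V_\A$, tensored with $\Pol(V)$.
Put $\cB(V)=\cB_1(V)$, and let $\cK(V)\subset\cB_d(V)$ be the subspace given by functions with integrable values.
\end{defn}

These spaces are spanned by functions which are constant on a small coset and zero elsewhere.
Hence
$$\cB_k(V)=\bigoplus_{V=V_1\oplus\cdots\oplus V_k}\cB(V_1)\otimes\cdots\otimes\cB(V_k),
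\qquad H_0(\GL(V),\cB_d(V))=\cC^{\otimes d}.$$
For the same reason exactness can be checked at each $v$, and we get an exact sequence of $\GL(V)$-modules
\begin{equation}\label{eq:bar}
0\to\cK(V)\to\cB_d(V)\to\cdots\to\cB_1(V)\to0 .
\end{equation}

\section{Homology of general linear groups}

We prove that $\cB(\Q^r)$ has no homology for $r\geqslant3$.
The induction on $r$ needs a larger class of coefficients, which is introduced in \S\ref{subsec:deficient}.
We compare their homology with automorphic forms in \S\S\ref{subsec:automorphic}--\ref{subsec:resolution} and conclude in \S\ref{subsec:vanishing}.

Throughout this section, coefficients are complex and induction is unnormalized.
Put $V=\Q^r$, $G=\GL_r$ and $G_f=G(\A_f)$.
Let $W_w\subset V$ be spanned by the first $w$ basis vectors.
For $J\subset\{1,\dots,r-1\}$, let $P_J$ be the stabilizer of all $W_w$ with $w\in J$, and let $U_J$ be its unipotent radical.

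\subsection{Deficient modules}\label{subsec:deficient}

Let $\pi$ be a smooth $G_f$-module with an equivariant nondegenerate action of the algebra $\cS(V_\A\smallsetminus0)$.
It is the space of compactly supported sections of an equivariant sheaf (cf.\ \cite{BZ}).
It has a restriction $\pi|_Z$ to each locally closed set $Z$, which is a subspace for $Z$ open and a quotient for $Z$ closed.
The component $v_p$ of $v\in V_\A$ at a prime $p$ is a pair of vectors of $V_p=V\otimes\Q_p$. We write $\langle v_p\rangle$ for their span.

\begin{defn}
We call $\pi$ {\it deficient} if, for every $v$ with nonzero stalk and every prime $p$, we have $\langle v_p\rangle\neq V_p$ and the stabilizer of $v_p$ in $G(\Q_p)$ acts trivially on the stalk.
\end{defn}

For $r\geqslant3$ the module $\cS(V_\A\smallsetminus0)$ is deficient. For $r=1$ a deficient module is zero.

Let $\TT(\pi)$ be the complex of $G(\Q)$-modules with $\TT_0(\pi)=\pi$ and
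$$\TT_i(\pi)=\bigoplus_{0\neq V_1\subsetneq\cdots\subsetneq V_i\subsetneq V}\pi|_{V_\A\smallsetminus(V_i)_\A},$$
with the simplicial differential.
Put $\pi_\emptyset=\pi$, and otherwise let $\pi_J$ be the restriction of $\pi$ to the complement of $(W_{\max J})_\A$.
Then $\TT_i(\pi)$ is the sum, over $|J|=i$, of the modules compactly induced from the $P_J(\Q)$-modules $\pi_J$.

We say that a smooth $\GL_m(\Q_p)$-module {\it has exponent $e$} if it has a finite filtration with quotients of the form $\Ind(\tau\otimes|\det|^{e-m+1})$.
The induction is from an upper triangular parabolic subgroup with two blocks, of which only the first may be empty, and $\tau$ is any smooth module.

\begin{lem}\label{lem:deficient}
Let $\pi$ be deficient.
\begin{enumerate}
\item It has exponent $r-1$ at every prime.
\item We have $\Ext^\bullet_{G_f}(\pi,\eta\circ\det)=0$ for every unitary character $\eta$.
\item Let $0<w<r$, $W=W_w$ and $\bar V=V/W$. Let $\pi'$ be the coinvariants of $\pi_{\{w\}}$ under $U_{\{w\}}(\A_f)$, viewed as a module over $\cS(\bar V_\A\smallsetminus0)$.
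There is an exact sequence
$$0\to\pi^\flat\to\pi'\to\pi^\sharp\to0,$$
equivariant for the Levi subgroup, in which $\pi^\sharp$ is deficient for $\bar V$.
The restriction of $\pi^\flat$ to any open subset of $\bar V_\A$ has an exhaustive increasing filtration, each quotient of which has exponent $r-1$ for $\GL(W)$ at some prime.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Stratify by $j=\dim\langle v_p\rangle<r$.
The restriction of $\pi$ to a stratum is induced from the stabilizer $Q$ of a $j$-dimensional subspace $V'\subset V_p$, the inducing module being $Y=\pi|_{\{\langle v_p\rangle=V'\}}$.
The elements of $Q$ which fix $V'$ pointwise act trivially on $Y$. So $Y=\tau\otimes1$.

(2) Filter $\pi$ by the smallest prime $p$ with $v_p\neq0$, and then by $j$.
It suffices to treat the quotients, which are modules $\Ind\,Y$ as in (1) with $0<j<r$.
By duality and Frobenius reciprocity, their Ext groups are $\Ext^\bullet(\eta^{-1}\circ\det,\,Y^\vee\otimes\delta_Q)$, with $G(\Q_p)$ replaced by the Levi subgroup of $Q$. Here $\delta_Q$ is the modulus character.
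The centre of $\GL(V_p/V')$ acts by a unitary character on the first argument and by a non-unitary one on the second. So the groups vanish.

(3) Let $\pi^\sharp$ be the restriction of $\pi'$ to the closed set where $\langle\bar v_p\rangle\neq\bar V_p$ for all $p$.
An element of the Levi factor $\GL(\bar V_p)$ which fixes $\bar v$ fixes every $v$ above $\bar v$. Hence $\pi^\sharp$ is deficient.

Filter the kernel $\pi^\flat$ by the smallest $p$ with $\langle\bar v_p\rangle=\bar V_p$, and then by $j=\dim\langle v_p\rangle$.
The group $\GL(W\otimes\Q_p)\ltimes U_{\{w\}}(\Q_p)$ fixes $\bar v$, and is transitive on the $j$-dimensional subspaces which map onto $\bar V_p$.
Choose the representative $W'\oplus\bar V_p$, and put $W''=(W\otimes\Q_p)/W'$. As $j<r$, we have $W''\neq0$.
The graded piece is induced from the stabilizer of $W'$ in $\GL(W\otimes\Q_p)$.
The elements which fix $W'$ pointwise act trivially on the stalks in question.
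They therefore act on the inducing module only through the Haar measure of the unipotent orbit $\Hom(\bar V_p,W'')$, that is, by $|\det_{W''}|^{r-w}$.
This gives the exponent $(r-w)+w-1=r-1$.
\end{proof}

\subsection{Automorphic forms}\label{subsec:automorphic}

We label an infinitesimal character of $\GL_m$ by an unordered $m$-tuple of {\it entries}, normalized so that $|\det|^s$ has entries $s,s+1,\dots,s+m-1$.
Local and global cuspidal supports are shifted in the same way, namely by $|\det|^{(m-1)/2}$.
Under induction and constant terms, the entries and the support of a block preceded by $w$ coordinates are then shifted by $w$.
In particular, if a module has exponent $e$, the cuspidal support of each irreducible subquotient contains the character $|\cdot|^e$ of $\GL_1$.

We impose no central character on automorphic forms, so polynomials in $\log|\det|$ are permitted.
We use the following results on products $L$ of general linear groups over $\Q$, with maximal compact subgroup $K\subset L(\R)$.

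\begin{enumerate}
\renewcommand{\labelenumi}{(A\arabic{enumi})}
\item For an algebraic representation $F$, the inclusion of the automorphic forms in the smooth functions on $L(\Q)\backslash L(\A)$ induces an isomorphism on $H^\bullet(\mathfrak l,K;-\otimes F)$ (\cite[Theorem 18]{Fr}).
\item The space of automorphic forms is the direct sum of its parts with given cuspidal support (\cite[III.3.2]{MW95}).
Different supports have different unramified Hecke eigenvalues (\cite{JS}), so every submodule decomposes accordingly.
Only finitely many supports occur for a given level and infinitesimal character.
\item A local component of a unitary cuspidal representation is the normalized induction of some $\bigotimes_i\delta_i|\det|^{x_i}$, with $\delta_i$ unitary square-integrable and $|x_i|<\frac12$ (\cite{JS,Ta}).
\item A form with strictly negative cuspidal exponents is square-integrable modulo the centre (\cite[I.4.11]{MW95}).
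A discrete representation of $\GL_m$ whose cuspidal support contains a character of $\GL_1$ is one-dimensional (\cite{MW89}).
\item The Eisenstein series attached to an arbitrary automorphic form on a Levi subgroup has a meromorphic continuation.
Its constant terms are sums, over double cosets of Weyl groups, of Eisenstein series attached to intertwined constant terms of the given form (\cite{BL}).
\end{enumerate}

Let $E$ be an irreducible algebraic representation of $G$.
Its entries form a set $\Lambda$ of $r$ distinct integers.
If $E$ occurs in a tensor power of $V^*$, then $\max\Lambda\leqslant r-1$. For example, $\mathrm{Sym}^nV^*$ has entries $-n,1,\dots,r-1$.

Let $\cA_J$ be the space of automorphic forms on $U_J(\A)P_J(\Q)\backslash G(\A)$ with generalized infinitesimal character $\Lambda$.
Under the left action of the centre of the enveloping algebra of the Levi subgroup, it splits into summands indexed by the ordered partitions of $\Lambda$ among the blocks of $P_J$.
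For $J\subset J'$, the constant term $\cA_J\to\cA_{J'}$ refines the partitions.

Fix a resolution $\mathcal P_\bullet$ of $\C$ by projective smooth $G_f$-modules.
For a smooth $P_J(\A_f)$-module $X$, the complex $\mathcal P_\bullet\otimes X$ is a projective resolution of $X$.
Let $\cY$ be a sum of the above summands of $\cA_J$, or any submodule if $J=\emptyset$.
Let $\cY^0$ be the space of restrictions of its elements to $G(\R)\times P_J(\A_f)$, and put
$$[X,\cY]=\Hom_{P_J(\A_f)}\bigl(\mathcal P_\bullet\otimes X,\ C^\bullet(\mathfrak g,K;\cY^0\otimes E^\vee)\bigr).$$
Up to quasi-isomorphism, this complex depends only on the coinvariants $X_{U_J}$ under $U_J(\A_f)$.
If $X$ is a $G_f$-module, Frobenius reciprocity allows us to replace $(P_J(\A_f),\cY^0)$ by $(G_f,\cY)$.

\begin{lem}\label{lem:comparison}
The cohomology of $[X,\cA_J]$ is dual to $H_\bullet(P_J(\Q),X\otimes E)$.
The cohomology of the total complex $\Tot_J[\pi_J,\cA_J]$ is dual to $H_\bullet(G(\Q),\TT(\pi)\otimes E)$.
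The same holds with an additional general linear factor.
\end{lem}

\begin{proof}
First replace $\cA_J$ by all smooth functions on $P_J(\Q)\backslash G(\A)$.
The complex becomes $\Hom_{P_J(\Q)}(\mathcal P_\bullet\otimes X\otimes E,\ \Omega^\bullet(G(\R)/K))$.
It computes the dual of the homology, since arithmetic groups act properly on the contractible manifold $G(\R)/K$.
Averaging over $U_J(\Q)\backslash U_J(\A)$ is a quasi-isomorphism by the theorem of Nomizu and van Est, and it turns the inclusions for $J\subset J'$ into constant terms.
Finally, (A1) for the Levi subgroup lets us pass to automorphic forms, and by Wigner's lemma only the infinitesimal character $\Lambda$ contributes (cf.\ \cite[I.4, III.3]{BW}).
All these maps are compatible with $J$.
\end{proof}

\begin{lem}\label{lem:orthogonal}
The complex $[X,\cY]$ is acyclic in each of the following cases.
\begin{enumerate}
\item For a block of $P_J$ preceded by $w$ coordinates, $X_{U_J}$ has exponent $e-w$ at some prime, while all the entries which $\cY$ assigns to this block are less than $e$.
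\item $J=\emptyset$, the module $X$ has exponent $e\geqslant\max\Lambda$ at every prime, and no cuspidal support occurring in $\cY$ contains a character of $\GL_1$ with entry $e$.
\end{enumerate}
\end{lem}

\begin{proof}
By the finiteness in (A2), the complex is a product over cuspidal supports, so we may fix one.
Let $\theta$ be a member of the support of the block in question, on $\GL_b$.
Its entries are $b$ distinct integers. If $c$ is their mean, the largest is at least $c+\frac{b-1}2$.
By (A3), a character $|\cdot|^x$ in the cuspidal support of $\theta_p$ has $x\leqslant c+\frac{b-1}2$, with strict inequality when $b>1$ and $\theta_p$ is unramified.
Hence the local support of the block does not contain $|\cdot|^e$, at the given prime in case (1) and at any unramified prime in case (2).

The supports which contain $|\cdot|^e$ form a closed subset of the Bernstein variety of the block.
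Choose an element of the Bernstein centre (\cite{Be}) which vanishes on this subset and equals $1$ at our support.
It acts nilpotently on $X_{U_J}$ and invertibly on $\cY^0$.
The two actions agree on Ext groups, which must therefore vanish.
\end{proof}

\subsection{A resolution by constant terms}\label{subsec:resolution}

From now on we assume $\max\Lambda\leqslant r-1$.
For $J\neq\emptyset$, write $\cA_J=\cA_J^+\oplus\cA_J^-$, where $\cA_J^+$ collects the partitions in which the first block contains $r-1$.
Put $\cA_\emptyset^+=\cA_\emptyset$ and $\cA_\emptyset^-=0$.
Constant terms preserve the spaces $\cA_J^-$. So they induce commuting maps
$$c_w:\cA_J^+\to\cA_{J\cup\{w\}}^+,$$
where $c_w$ is the identity if $w\in J$.
Let $\cA^\circ\subset\cA_\emptyset$ be the common kernel of all the $c_w$.

\begin{prop}\label{prop:resolution}
The following sequence is exact:
$$0\to\cA^\circ\to\cA_\emptyset^+\to\bigoplus_{|J|=1}\cA_J^+\to\bigoplus_{|J|=2}\cA_J^+\to\cdots .$$
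\end{prop}

\begin{proof}
Let $F^a\cA_J^+$ be the common kernel of the $c_w$ with $w<a$. It is zero if $J$ has an element less than $a$.
This is a decreasing filtration by subcomplexes, with $F^1$ the whole complex and $F^r=\cA^\circ$.
For $a<r$, the quotient $F^a/F^{a+1}$ is, up to a shift, the cone of the injective maps
$$c_a:F^a\cA_J^+/F^{a+1}\cA_J^+\to F^a\cA_{J\cup\{a\}}^+,\qquad J\subset\{a+1,\dots,r-1\}.$$
It remains to show that these maps are onto.

Let $\psi\in F^a\cA_{J\cup\{a\}}^+$, and let $\psi_s$ be its twist by $|\det|^s$ on the first block.
Form the Eisenstein series
$$\mathcal E_s(g)=\sum_{\gamma\in P_{J\cup\{a\}}(\Q)\backslash P_J(\Q)}\psi_s(\gamma g).$$
By (A5) it is meromorphic in $s$. Its constant Laurent coefficient $\varphi$ at $s=0$ lies in $\cA_J^+$.

Let $w\leqslant a$.
The summands of the constant term of $\mathcal E_s$ along $P_{J\cup\{w\}}$ are indexed by integers $a_1$ with $0\leqslant a_1\leqslant w$.
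The summand with $a_1=w=a$ is $\psi_s$.
In any other summand $a_1<a$. It is built from a constant term of $\psi_s$ which splits the first block as $(a_1,a-a_1)$.
Its new first block receives the entries of the part of size $a_1$, together with $w-a_1$ entries of the second block of $\psi_s$.
Since $\psi\in F^a\cA^+_{J\cup\{a\}}$, none of these entries equals $r-1$ at $s=0$.
So the Laurent coefficients of these summands lie in $\cA_{J\cup\{w\}}^-$.
Hence $c_w\varphi=0$ for $w<a$, and $c_a\varphi=\psi$.
\end{proof}

\begin{lem}\label{lem:kernel}
If $\pi$ is deficient, then $[\pi,\cA^\circ]$ is acyclic.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:deficient}(1) and \ref{lem:orthogonal}(2), we need only consider a cuspidal support containing a character of $\GL_1$ with entry $r-1$.
We prove the following claim by induction on $m$.

{\it Let $\varphi$ be a form on $\GL_m$ with distinct integer entries, the largest of which belongs to a character of $\GL_1$ in its cuspidal support.
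Suppose that this entry lies in the second block for every component of every constant term of $\varphi$ along a maximal parabolic subgroup.
Then $\varphi$ is a function of the determinant.}

For $m=1$ there is nothing to prove.
In general, by transitivity of constant terms, the restriction of such a constant term to the second block satisfies the same hypothesis. So it is a function of the determinant.
The entries of the second block are then consecutive integers ending with the largest entry, and they exceed all the entries of the first block.
As this holds for every maximal parabolic subgroup, the cuspidal exponents of $\varphi$ are strictly negative. The claim follows from (A4).

Thus the part of $\cA^\circ$ with the given support is a submodule of $(\eta\circ\det)\,\C[\log|\det|]$, and $\eta$ is unitary because the largest entry is $r-1$.
Its $(\mathfrak g,K)$-cohomology is a finite successive extension of copies of $\eta\circ\det$.
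We conclude by Lemma \ref{lem:deficient}(2).
\end{proof}

\subsection{Vanishing}\label{subsec:vanishing}

\begin{thm}\label{thm:vanishing}
Let $\pi$ be deficient and let $E$ be an irreducible constituent of a tensor power of $V^*$.
Then $H_\bullet(G(\Q),\TT(\pi)\otimes E)=0$.
\end{thm}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial.
By Lemma \ref{lem:comparison}, it suffices to show that the subcomplex $\Tot_J[\pi_J,\cA_J^-]$ of $\Tot_J[\pi_J,\cA_J]$ and the quotient $\Tot_J[\pi_J,\cA_J^+]$ are both acyclic.

We begin with the quotient. Let $J\neq\emptyset$ and $w=\max J$.
The module $\pi/\pi_J$ is supported on $(W_w)_\A$. So the last block of $P_J$ acts trivially on it, and it has exponent $r-1-w$ for this block.
In $\cA_J^+$, the entries of the last block are less than $r-1$.
By Lemma \ref{lem:orthogonal}(1), we may replace $\pi_J$ by $\pi$.
By Proposition \ref{prop:resolution}, the complex $\Tot_J[\pi,\cA_J^+]$ is quasi-isomorphic to $[\pi,\cA^\circ]$, which is acyclic by Lemma \ref{lem:kernel}.

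Next, filter the subcomplex by $\min J$, and consider the graded piece with $\min J=w$.
We use the notation of Lemma \ref{lem:deficient}(3), and write $\mathfrak u$ for the Lie algebra of $U_{\{w\}}$.
The sets $J$ in question correspond to the standard parabolic subgroups $P_{\bar J}$ of $\GL(\bar V)$, and
$$P_J=U_{\{w\}}\rtimes(\GL(W)\times P_{\bar J}),\qquad(\pi_J)_{U_{\{w\}}}=\pi'_{\bar J}.$$
As a complex of representations of $\GL(W)\times\GL(\bar V)$, the cochain complex $C^\bullet(\mathfrak u,E^\vee)$ is the sum of its cohomology and an acyclic complex.
Shapiro's lemma (\cite[III.2--3]{BW}) therefore splits $[\pi_J,\cA_J]$, up to quasi-isomorphism and compatibly with $J$, into shifts of the analogous complexes for $\GL(W)\times\GL(\bar V)$.
These are indexed by the irreducible constituents $F'\otimes F''$ of $H_\bullet(\mathfrak u,E)$.
By Wigner's lemma, $\cA_J^-$ accounts for exactly those in which all entries of $F'$ are less than $r-1$.
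By Lemma \ref{lem:comparison}, we have to show for these constituents that
$$H_\bullet\bigl(\GL(W)\times\GL(\bar V),\ \TT(\pi')\otimes F'\otimes F''\bigr)=0,$$
where the groups are groups of rational points and $\TT$ is formed for $\bar V$.

Since $\TT$ is exact, we may treat $\pi^\flat$ and $\pi^\sharp$ separately.
For each term of $\TT(\pi^\flat)$, the homology of $\GL(W)$ with coefficients twisted by $F'$ vanishes. This follows from Lemmas \ref{lem:deficient}(3), \ref{lem:comparison} and \ref{lem:orthogonal}(1), the last two applied to $\GL(W)$ and $F'$.
The representation $F''$ occurs in $\Lambda^\bullet(W\otimes\bar V^*)\otimes E$, hence in a tensor power of $\bar V^*$.
So the homology of $\GL(\bar V)$ in $\TT(\pi^\sharp)\otimes F''$ vanishes by induction.
The Hochschild-Serre spectral sequence finishes both cases.
\end{proof}

\begin{cor}\label{cor:vanishing}
For $r\geqslant3$, we have $H_\bullet(\GL_r(\Q),\cB(\Q^r))=0$.
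\end{cor}

\begin{proof}
The module $\pi=\cS(V_\A\smallsetminus0)$ is deficient.
By Proposition \ref{prop:arrangement}(3), $\cB(V)\otimes\C$ is quasi-isomorphic to a shift of $\TT(\pi)\otimes\Pol(V)$.
The space $\Pol(V)$ is a direct sum of constituents of tensor powers of $V^*$, so Theorem \ref{thm:vanishing} applies.
\end{proof}

\section{Dihedral Lie algebra}

We deduce the Koszul property from Corollary \ref{cor:vanishing} in \S\ref{subsec:koszul}, treat depth two in \S\ref{subsec:two}, and prove the main theorems in \S\ref{subsec:main}.
Coefficients are again rational.

\subsection{Koszul property}\label{subsec:koszul}

Put $\HH_{r,q}=H_q(\GL_r(\Q),\cB(\Q^r))$.
Block sum of matrices and wedge product of forms make $\HH=\Q\oplus\bigoplus_{r\geqslant1,\,q\geqslant0}\HH_{r,q}$ an associative algebra. We call $r$ the rank.
By Corollary \ref{cor:vanishing}, its part of homological degree zero is
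$$\HH^0=\Q\oplus\cC\oplus\HH_{2,0}.$$
Let $\mu:\cC\otimes\cC\to\HH_{2,0}$ be the product, and put
$$\cZ_d=\bigcap_{a+b=d-2}\cC^{\otimes a}\otimes\ker\mu\otimes\cC^{\otimes b}\ \subset\ \cC^{\otimes d}.$$
Then $\cZ=\bigoplus_d\cZ_d$ is the quadratic coalgebra dual to $\HH^0$.

\begin{prop}\label{prop:koszul}
The algebra $\HH^0$ is Koszul, and the image of $\cK(\Q^d)$ in $\cC^{\otimes d}$ is $\cZ_d$.
\end{prop}

\begin{proof}
Let $\mathcal R_r$ be the standard chain complex of $\GL_r(\Q)$ with coefficients in $\cB(\Q^r)$.
With the Eilenberg-Zilber map, $\mathcal R=\Q\oplus\bigoplus_{r\geqslant1}\mathcal R_r$ is a differential graded algebra with homology $\HH$.
By the K\"unneth formula and Shapiro's lemma, the rank $d$ part of its bar complex computes the homology of $\GL_d(\Q)$ in the complex $\cB_\bullet(\Q^d)$.
By \eqref{eq:bar}, its homology in total degree $t$ is
\begin{equation}\label{eq:tor}
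H_{t-d}(\GL_d(\Q),\cK(\Q^d)).
\end{equation}
For $t=d$, the map from this group to $\cC^{\otimes d}$ is induced by the projection onto bar length $d$.

Choose a space of cycles $\mathcal R_1'\subset\mathcal R_1$ which maps isomorphically onto the homology.
Choose a chain map from $\mathcal R_2$ to its homology which sends each cycle to its class.
We obtain morphisms of differential graded algebras
$$\mathcal R\longrightarrow\mathcal R/\mathcal R_{\geqslant3}\longleftarrow\Q\oplus\mathcal R_1'\oplus\mathcal R_2\longrightarrow\HH .$$
They are quasi-isomorphisms, the first by Corollary \ref{cor:vanishing}.
So \eqref{eq:tor} is also the homology of the bar complex of $\HH$, of which the bar complex of $\HH^0$ is a direct summand.
Since \eqref{eq:tor} vanishes for $t<d$, the algebra $\HH^0$ is Koszul.
In total degree $d$, only this summand has terms of length $d$, and its cycles of length $d$ form $\cZ_d$.
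\end{proof}

\subsection{Depth two}\label{subsec:two}

The module $\cB$ sees only the arguments at which no letter vanishes, whereas \eqref{eq:period} is imposed for all $\sigma_1,\sigma_2$.
The next lemma shows that the remaining arguments give no further equations.

\begin{lem}\label{lem:depth two}
The product $\mu$ is antisymmetric, and $\mu\langle S(x_1,x_2),f\rangle=0$ for every $f\in\cF(\Q^2)$.
\end{lem}

\begin{proof}
Exchanging the coordinates changes the sign of $d\log x_1\wedge d\log x_2$, which gives the antisymmetry.

Write $\{\ell,\ell'\}$ for the map $f\mapsto\mu\langle[\ell|\ell'],f\rangle$.
By \eqref{eq:anomaly}, rescaling $\ell$ changes it by a term which depends on $\ell'$ only through its restriction to $\ker\ell$.
Put $x=x_1$ and $y=-x_2$, and for $s\neq t$ put
$$\kappa_{s,t}=\{x,\,y+sx\}+\{y+sx,\,y+tx\}+\{y+tx,\,x\}.$$
We have to show that $\kappa=\kappa_{0,1}$ is zero.
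By the Arnold relation, $\kappa_{s,t}$ kills $f$ whenever its three letters are allowed on the support of $f$.

Let $h\in\cS(\A_f^2\smallsetminus0)$, and let $\xi,\eta$ be the $\nu$-tuples of polynomial variables belonging to $x,y$.
For a polynomial $P$, consider
$$f=1_{M\widehat\Z^2}(x)\,h(y)\,P(\xi,\eta)$$
with $M$ sufficiently divisible.
The value $\kappa(f)$ is independent of $M$, and we denote it by $\kappa(P)$.
The letters $y$, $y+x$, $y+2x$ are allowed on the support of $f$, so their Arnold relation gives
$$\kappa_{0,2}(f)=\kappa_{0,1}(f)+\kappa_{1,2}(f).$$
The map $\kappa_{1,2}$ is $\kappa$ formed in the coordinates $(x,y+x)$.
The map $\kappa_{0,2}$ is $\kappa$ formed in the coordinates $(2x,y)$, because the two terms caused by rescaling $x$ cancel.
For $P=\xi^a\eta^b$, in multi-index notation, we get
$$2^{-|a|}\,\kappa(\xi^a\eta^b)=\kappa(\xi^a\eta^b)+\kappa\bigl(\xi^a(\eta-\xi)^b\bigr).$$
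As $2^{-|a|}\neq2$, induction on $|b|$ gives $\kappa(P)=0$.

The same argument applies to the other two letters of $\kappa$. Hence $\kappa$ kills all functions supported away from $v=0$, and only $\kappa(1_0\otimes P)$ remains, where now $1_0$ is the characteristic function of $(\widehat\Z^2)^2$.
Doubling all three letters does not change $\kappa$, since the extra terms cancel in pairs or vanish by antisymmetry.
This forces $\kappa(1_0\otimes P)=0$ for $P$ homogeneous of positive degree.
For $P=1$ the value is zero because $\lambda(1_0)=0$.
\end{proof}

\subsection{Presentation and homology}\label{subsec:main}

\begin{thm}\label{thm:presentation}
The natural map
$$\varprojlim_N\ \Lie(\sV_N)/(\sR_N)\longrightarrow\varprojlim_N\ \e_N$$
is an isomorphism of bigraded Lie algebras.
Equivalently, for every $N$ and every weight there is a multiple $M$ of $N$ such that, in that weight, restriction maps $\sK_M$ into the ideal generated by $\sR_N$.
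\end{thm}

\begin{proof}
By Lemma \ref{lem:lambda}, $\cU=\varinjlim_NU(\e_N)^\vee$ is a Hopf subalgebra of $\bigoplus_d\cC^{\otimes d}$, for the shuffle product and deconcatenation.
We claim that
\begin{equation}\label{eq:UZ}
\cU=\cZ .
\end{equation}

By Proposition \ref{prop:arrangement}(2), $\cK(\Q^d)$ is spanned by elements $y\otimes f$, where $y$ is a shuffle product of elements $S(\cdots)$ and $f$ is a monomial supported on a small coset.
Take the arguments of the factors of $y$ as coordinates.
We may take the coset to be a product of cosets of $t\widehat\Z^2$, and by rescaling we may assume $t=1$.
By Lemma \ref{lem:rho}, the image of $y\otimes f$ in $\cC^{\otimes d}$ is then a shuffle product of coefficients of some $\rho_N$. So it lies in $\cU$.
Proposition \ref{prop:koszul} gives $\cZ\subset\cU$.

The depth two part $\cU_2$ is spanned by symmetric tensors and by coefficients of the $\rho_N$.
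So $\cU_2\subset\ker\mu$ by Lemma \ref{lem:depth two}.
Since $\cU$ is closed under deconcatenation, this gives $\cU\subset\cZ$ and proves \eqref{eq:UZ}.

In particular $\cU_d=\bigcap_{a+b=d-2}\cC^{\otimes a}\otimes\cU_2\otimes\cC^{\otimes b}$.
The right hand side is the depth $d$ part of $\varinjlim_NU(\Lie(\sV_N)/(\sR_N))^\vee$.
Thus our map induces an isomorphism on the inverse limits of the enveloping algebras, and it is injective by the Poincar\'e-Birkhoff-Witt theorem.
It is surjective because the limit is exact.

For the last statement, note that an inverse system of finite-dimensional spaces, here $\sK_N/(\sR_N)$ in a fixed weight, has limit zero exactly when each term receives a zero transition map.
\end{proof}

\begin{thm}\label{thm:homology}
We have
$$\varprojlim_NH_1(\e_N)=\varprojlim_N\sV_N,\qquad
\varprojlim_NH_2(\e_N)=\varprojlim_N\sR_N,\qquad
\varprojlim_NH_i(\e_N)=0\quad(i\geqslant3).$$
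\end{thm}

\begin{proof}
The cobar complex commutes with direct limits, so $\varinjlim_NH^\bullet(\e_N)$ is the cohomology of the coalgebra $\cU$.
By \eqref{eq:UZ} and Proposition \ref{prop:koszul}, $\cU$ is the quadratic dual of the Koszul algebra $\HH^0$.
The cohomology of the dual coalgebra of a Koszul algebra is that algebra, with no assumption of finite dimension (\cite{PV}).
So the limit is $\Q\oplus\cC\oplus\HH_{2,0}$, in degrees $0,1,2$.
Here $\HH_{2,0}=\cC^{\otimes2}/\cU_2=\varinjlim_N\sR_N^\vee$. Taking duals gives the theorem.
\end{proof}

\appendix
\section{Cusp forms of level one}\label{sec:appendix}

In this appendix $\nu=1$. We explain what Theorem \ref{thm:presentation} says about the moulds $\bar\sigma_{2n+1}$, which form a basis of $\sV_1$.

\begin{prop}\label{prop:lift}
For every $N$, the restrictions $\sV_N\to\sV_1$ and $\sR_N\to\sR_1$ are surjective.
\end{prop}

\begin{proof}
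Let $n>0$ be even and let $B_{n+2}$ be the periodic Bernoulli function.
The mould $B_{n+2}(\sigma')u^n$, where $\sigma'$ is the first coordinate of $\sigma$, satisfies \eqref{eq:distribution}.
Since $B_{n+2}(0)\neq0$, the first map is onto.

For the second we may extend scalars to $\C$.
Let $G=\GL_2$, and let $\mathrm{St}$ be the space of logarithmic $2$-forms on $\Q^2$, which is the module of modular symbols.
Consider the smooth $G_f$-module
$$\mathrm{MS}=\varinjlim_{K'}\Hom_{G(\Q)}\bigl(\mathrm{St}\otimes\Pol_n(\Q^2),\ \mathrm{Map}(G_f/K',\C)\bigr),$$
where $K'$ runs over the compact open subgroups.
Its $G(\widehat\Z)$-invariants are the even period polynomials of degree $n$.
By the theorems of Eichler-Shimura and Manin-Drinfeld, they are spanned by $u_1^n-u_2^n$ and by the polynomials of cuspidal eigenforms, and each of the latter generates an irreducible submodule of $\mathrm{MS}$.

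Let $\Pi$ be such a submodule.
The local zeta integrals of \cite{GJ}, divided by the local $L$-factors, give a $G_f$-map $\cS(M_2(\A_f))\to\Pi$ which sends the characteristic function of $M_2(\widehat\Z)$ to the given invariant vector.
Note that $M_2(\A_f)=(\Q^2)_\A$.
Evaluating at $1\in G_f$, we obtain a $G(\Q)$-invariant functional $\Theta$ on $\mathrm{St}\otimes\cF(\Q^2)$. Put
$$\Phi\varia{u_1,&u_2}{\sigma_1,&\sigma_2}
=\Theta\bigl(d\log x_1\wedge d\log x_2\otimes1_{\sigma_1}1_{\sigma_2}e^{u_1\xi_1+u_2\xi_2}\bigr).$$
This is antisymmetric, and it satisfies \eqref{eq:period} by the Arnold relation.
By invariance under the diagonal torus, it satisfies \eqref{eq:distribution} in each variable, apart from the normalization $\phi\varia{0}{0}=0$.

Let $\delta$ be the depth one mould equal to $1$ at $\sigma=0$ and to $0$ elsewhere.
At level $N$ we have $\Phi\in\Lambda^2(\sV_N\oplus\Q\delta)\otimes\C$.
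By \eqref{eq:preari}, $\delta$ commutes with $\sV_N$.
Dropping the terms which involve $\delta$ therefore gives an element of $\sR_N\otimes\C$.
Its restriction to level one is the given period polynomial with the monomials $u_1^n$ and $u_2^n$ removed, and these polynomials span $\sR_1\otimes\C$.
\end{proof}

\begin{cor}\label{cor:level one}
A Lie polynomial in $\bar\sigma_3,\bar\sigma_5,\dots$ lies in the ideal generated by the Ihara-Takao relations $\sR_1$ if and only if, for every $N$, it is the restriction of an element of $\sK_N$.
\end{cor}

\begin{proof}
Elements of the ideal lift by Proposition \ref{prop:lift}.
The converse is the case $N=1$ of the last statement of Theorem \ref{thm:presentation}.
\end{proof}

\begin{rem}
The conjecture that the Ihara-Takao relations are complete is thus equivalent to the surjectivity of all the maps $\sK_N\to\sK_1$. This remains open.
\end{rem}

\end{document}
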